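\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cancel}{\textsc{Cancel}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Solving Totally Unimodular LPs with a\\ Deterministic Simplex Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic simplex algorithm that solves every linear program with a totally unimodular constraint matrix in strongly polynomial time. For $n$~variables and $m$~constraints it needs $O(mn^4\log m)$ pivots from any feasible basis. It also connects two given vertices of a totally unimodular polytope by a path of $O(mn^3\log m)$ edges. The earlier algorithms that achieve polynomial bounds for these tasks, from the random walk of Dyer and Frieze to the shadow vertex algorithms of Brunsch, Gro{\ss}wendt, and R\"oglin and of Dadush and H\"ahnle, are randomized. As in those algorithms, a single pivot may decrease the objective value.

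Our pivot rule never reads the right-hand side, and its bound holds for every way of breaking ties in the ratio test. The analysis uses Seymour's decomposition of regular matroids, but it needs only one leaf of the decomposition at a time.
\end{abstract}

\section{Introduction}

Totally unimodular linear programs are one of the few broad classes on which the simplex method is known to reach an optimal vertex in polynomially many steps. Dyer and Frieze~\cite{DF} proved this in 1994 by a random walk. Eisenbrand and Vempala~\cite{EV}, Brunsch, Gro{\ss}wendt, and R\"oglin~\cite{BGR}, and Dadush and H\"ahnle~\cite{DH} later extended the result to a larger class of matrices and improved the bound. Each of these algorithms depends on random choices. To our knowledge, no deterministic polynomial-time algorithm was known even for finding a path of polynomial length between two given vertices of a totally unimodular polytope. In this article we show that randomness is not needed.

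We consider the linear program $\max\{c\T x\mid Ax\le b\}$, where $A=[a_1,\ldots,a_m]\T\in\RR^{m\times n}$ is totally unimodular. Until Section~\ref{sec:phase1} we assume that $P=\{x\mid Ax\le b\}$ is non-empty and bounded. A \emph{basis} is a set $B\subseteq[m]$ of $n$ linearly independent rows. It is \emph{feasible} if the solution of $A_Bx=b_B$ lies in~$P$, and \emph{optimal} if in addition $c$ is a non-negative combination of its rows. In a \emph{pivot}, the pivot rule \emph{releases} a row $i\in B$. The current vertex moves away from constraint~$i$, keeping the other rows of~$B$ tight, until the ratio test returns a \emph{blocking} row~$j$. The new basis is $B-i+j$. Degenerate pivots are counted like all others.

\begin{theorem}\label{thm:lp}
There is a deterministic pivot rule that, for every totally unimodular linear program with $n$~variables and $m$~constraints, leads from any feasible basis to an optimal basis in $O(mn^4\log m)$ pivots. The bound holds for every way of breaking ties in the ratio test. The rule has no access to~$b$, and it computes each pivot in strongly polynomial time.
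\end{theorem}

\begin{theorem}\label{thm:path}
Given two vertices of a polytope $\{x\mid Ax\le b\}$ with a totally unimodular matrix $A\in\RR^{m\times n}$, a path of $O(mn^3\log m)$ edges between them can be computed deterministically in strongly polynomial time.
\end{theorem}

We may assume that no row is repeated, and then $m=O(n^2)$ by a theorem of Heller~\cite{Heller}. Hence our worst-case bounds are below the expected bounds of $O(mn^5)$ pivots from~\cite{BGR} and $O(mn^4)$ edges from~\cite{BR}. They exceed the expected bounds of Dadush and H\"ahnle~\cite{DH} by a factor of order~$m$.

The proofs use only one property of the ratio test: the slack of the blocking row decreases along the chosen edge. They therefore remain valid if an adversary who knows the rule picks any such row in every step.

We point out two limitations. First, the path need not be monotone with respect to~$c$. The same is true of the randomized algorithms cited above. Second, the algorithms of~\cite{EV,BGR,DH} apply to all matrices with the $\delta$-distance property, whereas our analysis requires total unimodularity.

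\subsection{Related Work}

\paragraph{Randomized simplex algorithms}
A matrix with rows of length one has the $\delta$-distance property if every row that is not in the span of some other rows has distance at least~$\delta$ from that span. After scaling, totally unimodular matrices have this property with $\delta\ge1/n$. Bonifas et al.~\cite{BDEHN} bounded the diameter of polyhedra with small sub-determinants by a volume argument, and Brunsch and R\"oglin~\cite{BR} constructed short paths with the shadow vertex algorithm. The linear programming algorithm of~\cite{BGR} needs $O(mn^3\delta^{-2}\log(1/\delta))$ pivots in expectation, and that of~\cite{DH} needs $O(n^3\delta^{-1}\log(n/\delta))$. Some restriction on the instances appears to be necessary, since a disproof of the polynomial Hirsch conjecture has recently been reported by OpenAI (see the account in~\cite{CW}).

The shadow vertex algorithms use a random objective function to avoid near-ties between adjacent vertices. This resembles the isolation lemma, which Gurjar, Thierauf, and Vishnoi~\cite{GTV} derandomized for totally unimodular polytopes with weights of quasi-polynomial size. We do not construct such weights.

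\paragraph{Deterministic simplex algorithms}
Polynomial deterministic rules are known for network flows. Goldfarb and Hao gave one for maximum flows~\cite{GH90}. For minimum cost flows, Tarjan~\cite{Tarjan} and Goldfarb and Hao~\cite{GH92} gave polynomial algorithms in which pivots may worsen the objective value, and these are the closest predecessors of ours. Orlin~\cite{Orlin} later achieved a polynomial bound with improving pivots only. Dual network simplex algorithms are analyzed in~\cite{OPT}. For $0/1$-polytopes, Sanit\`a~\cite{Sanita} recently showed that polynomially many improving pivots suffice. That result does not cover totally unimodular systems with an arbitrary right-hand side.

\paragraph{Other algorithms for totally unimodular linear programs}
Tardos~\cite{Tardos} solves these programs in strongly polynomial time, but not by a walk along edges. Mizuno~\cite{Mizuno} combines her method with the simplex algorithm. His algorithm pivots on a sequence of auxiliary programs, and it is strongly polynomial if they are all non-degenerate. Seymour's decomposition theorem~\cite{Seymour} is a standard tool for recognizing totally unimodular matrices and for optimizing over them~\cite{Schrijver}.

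\subsection{Our Contribution}

The outer loop of our algorithm is the cancel-and-tighten method of Goldberg and Tarjan~\cite{GT}, which Karzanov and McCormick~\cite{KM} extended to totally unimodular matrices. We apply it to bases, following the treatment of networks in~\cite{Tarjan,GH92}. The method asks for moves in certain circuit directions, and these are usually not edge directions at the current vertex. We show that the effect of such a move can be obtained with $O(n^2)$ pivots (Theorem~\ref{thm:cancel}). This is the main new step.

If the underlying matroid is graphic or cographic, short combinatorial rules do the job. For a general regular matroid one is tempted to recurse along Seymour's decomposition. However, pivots in one part disturb the other parts, and the costs of restarting multiply from level to level. We avoid the recursion. We show that the part of the circuit that lies in a leaf of the decomposition contains a direction in which none of its rows loses slack (Lemma~\ref{lem:structure}). The algorithm releases only rows of this part. As a leaf is attached through at most two dimensions, the rest of the circuit can interrupt it at most twice.

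\subsection{Outline and Notation}

Section~\ref{sec:algorithm} describes the algorithm and derives Theorems~\ref{thm:lp} and~\ref{thm:path} from Theorem~\ref{thm:cancel}, which is proved in Section~\ref{sec:analysis}. Section~\ref{sec:phase1} deals with Phase~1 and with unbounded polyhedra. Appendix~\ref{app:leaf} derives the form of Seymour's theorem that we use. Our matroid terminology follows Oxley~\cite{Oxley}.

For $u\in\RR^E$ and $X\subseteq E$ we write $u_X$ for the restriction of~$u$ to~$X$ and $\one_X$ for the indicator vector of~$X$. A subspace $U\subseteq\RR^E$ is \emph{regular} if each of its non-zero vectors of minimal support is a multiple of a $\{0,\pm1\}$-vector. These $\{0,\pm1\}$-vectors are the \emph{circuit vectors} of~$U$. Their supports are the circuits of a regular matroid~$M(U)$. \emph{Deletion} and \emph{contraction} are defined by
\[
U\backslash X=\{u_{E\setminus X}\mid u\in U,\ u_X=0\}
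\qquad\text{and}\qquad
U/X=\{u_{E\setminus X}\mid u\in U\},
\]
and a space obtained by these operations is a \emph{minor} of~$U$. We abbreviate $U|X=U\backslash(E\setminus X)$ and $U.X=U/(E\setminus X)$, and we pad vectors with zeros when convenient. The number
\[
\lambda_U(X)=\dim (U.X)-\dim (U|X)
\]
is the connectivity of~$X$ in~$M(U)$. It does not increase when we pass to a minor. A vector~$h$ \emph{conforms} to~$u$ if $h_ju_j>0$ whenever $h_j\neq0$. We use the following classical facts due to Tutte and Camion (see~\cite{Tutte,Oxley,Schrijver}).

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The column space of a totally unimodular matrix is regular. Minors and orthogonal complements of regular spaces are regular. Deletion and contraction in~$U$ correspond to the same operations in~$M(U)$.
\item\label{R2} Every vector~$u$ of a regular space on~$E$ is a positive combination of at most~$|E|$ circuit vectors that conform to~$u$. If $u$ is integral, the coefficients can be chosen integral.
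\item\label{R3} Every regular matroid equals~$M(U)$ for a regular space~$U$, which is unique up to negating coordinates.
\end{enumerate}

We call $U$ \emph{graphic} or \emph{cographic} if $M(U)$ is. By~\ref{R3}, a graphic space is the space of circulations of a digraph. A cographic space is the space of tensions of a digraph, that is, of the vectors $(\pi(v)-\pi(u))_{(u,v)}$ for node potentials~$\pi$. In both cases the digraph can be computed in polynomial time~\cite[Chapter~20]{Schrijver}.

Let $W=\{-Ad\mid d\in\RR^n\}$. This regular space consists of all possible changes of the slack vector $b-Ax$. For a basis~$B$ and a row $i\in B$, the \emph{edge vector} $g^{B,i}$ is the unique vector of~$W$ that is~$1$ at~$i$ and~$0$ on $B-i$. Every $w\in W$ satisfies
\begin{equation}\label{eq:expand}
w=\sum_{i\in B}w_i\,g^{B,i}.
\end{equation}
If $i$ is released, the blocking row~$j$ has $g^{B,i}_j<0$. Such a row exists because $P$ is bounded.

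\section{Algorithm}\label{sec:algorithm}

The algorithm works in phases. Each phase reduces a measure of dual infeasibility by a factor of $1-1/m$. Section~\ref{sec:measure} introduces this measure, Section~\ref{sec:rule} states the pivot rule, and Sections~\ref{sec:phases} and~\ref{sec:time} bound the number of phases and the running time.

\subsection{Measuring the Distance to Optimality}\label{sec:measure}

Let $\Y=\{y\in\RR^m\mid A\T y=c\}$, which is a translate of~$W^\perp$. For $g=-Ad\in W$ the number $y\T g=-c\T d$ is the same for all $y\in\Y$.

\begin{definition}
Let $\eps\ge0$. A vector $y\in\Y$ is an \emph{$\eps$-certificate} for a basis~$B$ if $y_j\ge-\eps$ for all $j\in[m]$ and $y_j\le\eps$ for all $j\notin B$. By $\eps(B)$ we denote the smallest~$\eps$ for which $B$ has an $\eps$-certificate.
\end{definition}

A feasible basis~$B$ is optimal if and only if $\eps(B)=0$. The next two lemmas are standard in the theory of cycle canceling. We include their short proofs.

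\begin{lemma}\label{lem:dual}
If $\eps(B)>0$, then for every $y\in\Y$,
\[
\eps(B)=\max\bigl\{-y\T g/\|g\|_1\bigm| g\text{ is a circuit vector of $W$ with }g_B\ge0\bigr\}.
\]
\end{lemma}

\begin{proof}
The number $\eps(B)$ is the value of a linear program whose dual is $\max\{-y\T g\mid g\in W,\ g_B\ge0,\ \|g\|_1\le1\}$. Decompose an optimal~$g$ as in~\ref{R2}. All summands are non-negative on~$B$, and both the objective and the norm are additive over the decomposition. So one of the summands attains the maximum ratio.
\end{proof}

\begin{lemma}\label{lem:prox}
Let $y$ be an $\eps$-certificate for~$B$ and let $\eps'=\eps(B)$. Then $B$ has an $\eps'$-certificate~$y'$ with $\|y'-y\|_\infty\le m(\eps-\eps')$.
\end{lemma}

\begin{proof}
Let $y'$ be an $\eps'$-certificate that minimizes $\|y'-y\|_1$. Apply~\ref{R2} to~$W^\perp$ and write $y'-y=\sum_k\alpha_kh^k$ with at most~$m$ terms. By the choice of~$y'$, subtracting a small positive multiple of~$h^k$ from~$y'$ violates a bound of the $\eps'$-certificate, say at coordinate~$j$. Then $y'_j$ attains this bound and $y_j$ violates it, so $\alpha_k\le|y'_j-y_j|\le\eps-\eps'$. Summing over~$k$ proves the claim.
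\end{proof}

\subsection{The Pivot Rule}\label{sec:rule}

All pivots are performed by the procedure of the following theorem, whose proof is the subject of Section~\ref{sec:analysis}.

\begin{theorem}\label{thm:cancel}
Let $B$ be the current basis and let $g$ be a circuit vector of~$W$ with $g_B\ge0$. There is a deterministic procedure $\Cancel(g)$ that releases only rows~$i$ with $g_i=1$ and that, after at most~$9n^2$ pivots, stops with a pivot whose blocking row~$j$ has $g_j=-1$. It selects each pivot in time polynomial in~$m$.
\end{theorem}

Given a basis~$B$ and a vector $y\in\Y$, we call a circuit vector~$g$ of~$W$ \emph{admissible} if $g_B\ge0$ and $y_jg_j<0$ for every~$j$ with $g_j\ne0$. The pivot rule is stated as Algorithm~\ref{alg:main}. One iteration of its outer loop is a \emph{phase}.

\begin{algorithm}[ht]
\caption{Deterministic Simplex Algorithm}\label{alg:main}
\begin{algorithmic}[1]
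\STATE Let $B$ be the given feasible basis. Compute $\eps=\eps(B)$ and an $\eps$-certificate~$y$.
\WHILE{$\eps>0$}
\WHILE{there is a circuit vector $g$ that is admissible for $B$ and $y$}
\STATE Run $\Cancel(g)$, which changes $B$.
\ENDWHILE
\STATE Compute $\eps'=\eps(B)$ and an $\eps'$-certificate $y'$ with $\|y'-y\|_\infty\le m(\eps-\eps')$.\label{line:update}
\STATE Set $\eps=\eps'$ and $y=y'$.
\ENDWHILE
\STATE Output $B$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:phase}
During a phase, $y$ remains an $\eps$-certificate for the current basis. The phase has at most~$9n^3$ pivots, and it ends with $\eps'\le(1-1/m)\eps$.
\end{lemma}

\begin{proof}
Every released row~$i$ has $y_i<0$, so it satisfies the bound $y_i\le\eps$ that applies outside the basis. Hence $y$ remains a certificate, and Line~\ref{line:update} can be carried out by Lemma~\ref{lem:prox}.

Each call of $\Cancel$ brings a row~$j$ with $y_j>0$ into the basis. This row is not released during the phase, so there are at most~$n$ calls.

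At the end of the phase, let $g$ be any circuit vector with $g_B\ge0$. Then $y_jg_j\ge-\eps$ for all~$j$. Since $g$ is not admissible, $y_jg_j\ge0$ for some~$j$ in its support. Thus $-y\T g\le(\|g\|_1-1)\eps$. The claim follows from Lemma~\ref{lem:dual} and $\|g\|_1\le m$.
\end{proof}

\subsection{Identifying Elements of the Optimal Basis}\label{sec:phases}

Let $B_t$, $\eps_t$, and~$y^t$ be the values at the start of phase~$t$, and put $L=\lfloor m\ln m\rfloor+1$. By Lemma~\ref{lem:phase}, $\eps_{t+L}<\eps_t/m$. We call a row~$j$ \emph{frozen} in phase~$t$ if $y^t_j>m\eps_t$. The following argument is the usual variable fixing technique~\cite{Tardos,GT}.

\begin{lemma}\label{lem:frozen}
A row that is frozen in phase~$t$ belongs to~$B_t$ and is frozen in all later phases. If phase $t+L$ exists, then some row is frozen in phase $t+L$ but not in phase~$t$.
\end{lemma}

\begin{proof}
A frozen row has $y^t_j>\eps_t$ and hence lies in~$B_t$. It stays frozen because $y^{t+1}_j\ge y^t_j-m(\eps_t-\eps_{t+1})>m\eps_{t+1}$.

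Let $s=t+L$ and let $g$ attain the maximum in Lemma~\ref{lem:dual} for~$B_t$. Then $(y^s)\T g=-\eps_t\|g\|_1$, so $y^s_jg_j\le-\eps_t$ for some~$j$. As $y^s_j\ge-\eps_s>-\eps_t$, we must have $g_j=-1$ and $y^s_j\ge\eps_t>m\eps_s$. So $j$ is frozen in phase~$s$. From $g_j<0$ we get $j\notin B_t$, so it was not frozen in phase~$t$.
\end{proof}

At most $n$ rows are frozen at any time. Hence there are at most $(n+1)L$ phases and at most $9n^3(n+1)L=O(mn^4\log m)$ pivots. This is the bound of Theorem~\ref{thm:lp}.

For Theorem~\ref{thm:path}, let $B^\star$ be a basis of the target vertex and put $c=\sum_{i\in B^\star}a_i$. The target is the unique maximizer of~$c\T x$ over~$P$. The vector $\one_{B^\star}\in\Y$ is a $1$-certificate for every basis. It is integral, so Lemma~\ref{lem:dual} shows that $\eps(B)$ is either~$0$ or at least~$1/m$. Started at a basis of the other vertex, the algorithm therefore stops after at most~$L$ phases and $9n^3L=O(mn^3\log m)$ pivots.

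\subsection{Running Time}\label{sec:time}

The admissible circuit vectors span the extreme rays of a pointed cone that is cut out of~$W$ by sign constraints. So one of them can be found in time polynomial in~$m$. The values $\eps(B)$ and the certificates are solutions of linear programs of size polynomial in~$m$ whose constraint matrices have entries in $\{0,\pm1\}$. The algorithm of Tardos~\cite{Tardos} solves these in strongly polynomial time. None of them involves~$b$.

To bound the size of the numbers, scale $c$ to be integral. By Lemma~\ref{lem:dual}, every~$\eps_t$ is a fraction with denominator at most~$m$. For fixed~$\eps_t$, the admissible choices of~$y^t$ form a polyhedron with a totally unimodular constraint matrix, and we choose a vertex of it. By induction, all entries of~$y^t$ are then multiples of~$1/m!$. They differ from the entries of~$y^1$ by at most~$m\eps_1$. Hence all numbers have polynomial encoding length. Together with Theorem~\ref{thm:cancel} this completes the proofs of Theorems~\ref{thm:lp} and~\ref{thm:path}.

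\section{Analysis of the Cancellation Procedure}\label{sec:analysis}

For a basis~$B$ and a set $X\subseteq[m]$ we define the \emph{local space}
\[
W(X,B)=\{w_X\mid w\in W,\ w_{B\setminus X}=0\}.
\]
It is a minor of~$W$ and describes how the slacks in~$X$ can change while the rows of $B\setminus X$ stay tight. By~\eqref{eq:expand}, the restrictions to~$X$ of the edge vectors $g^{B,i}$ with $i\in B\cap X$ form a linear basis of this space. Thus
\begin{equation}\label{eq:dim}
\dim W(X,B)=|B\cap X|,
\end{equation}
and each choice of values on $B\cap X$ extends to exactly one vector of $W(X,B)$.

Suppose that a row of~$X$ is released. If the blocking row lies in~$X$, then $B\setminus X$ and hence $W(X,B)$ do not change. Otherwise we call the pivot an \emph{exit} from~$X$. An exit decreases $|B\cap X|$ by one. We call a space \emph{live} if it contains a non-negative vector other than~$0$.

We first show how to force an exit when the local space is live and either graphic or cographic. The rule in the first lemma is a variant of the rule of Goldfarb and Hao~\cite{GH90}, which selects an arc closest to the source.

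\begin{lemma}\label{lem:graphic}
If $W(X,B)$ is live and graphic, then an exit from~$X$ can be forced with at most~$3n$ pivots that release only rows of~$X$.
\end{lemma}

\begin{proof}
Until the exit, the local space is the space of circulations of a fixed digraph with arc set~$X$. The set $X\setminus B$ is a spanning forest. For $i\in B\cap X$, the edge vector restricted to~$X$ is the fundamental cycle of~$i$, oriented along~$i$. As the space is live, the digraph has a directed cycle $e_1,\ldots,e_\ell$. In each step we release the arc $e_k\in B$ with the smallest index. It exists because the forest does not contain the cycle.

The arcs $e_1,\ldots,e_{k-1}$ form a directed path in the forest that ends in the tail of~$e_k$. The fundamental cycle of~$e_k$ consists of~$e_k$ and a forest path that also ends in this node. Two paths in a forest with the same last node share a final segment and nothing else. Hence the edge vector is non-negative on $e_1,\ldots,e_k$, and none of these arcs can block. Consequently, $k$ increases in each step, and all later edge vectors are non-negative on every arc released so far.

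It remains to count the steps. Let $e$ and~$f$ be arcs of the cycle that are in series, so that every circulation has the same value on both. When $e$ is released, $f$ is not in~$B$, because the values on $B\cap X$ can be chosen independently. From then on $f$ cannot block, so it is never released. Thus each step uses a different series class.

Delete all bridges and contract all but one arc of every series class. Each component of the resulting graph is a single node or has minimum degree at least three. So the number of its arcs is at most three times the dimension of its cycle space, which is at most~$n$ by~\eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:cographic}
If $W(X,B)$ is live and cographic, then an exit from~$X$ can be forced with at most~$n$ pivots that release only rows of~$X$.
\end{lemma}

\begin{proof}
Until the exit, the local space is the space of tensions of a fixed digraph with arc set~$X$, and $F=B\cap X$ is a spanning forest. A suitable level set of the potential of a non-negative, non-zero tension is a node set~$S$ that is entered by no arc and left by a non-empty set~$K$ of arcs. The tension~$\one_K$ is determined by its values on~$F$, so $F\cap K$ is non-empty at all times.

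Each component of the forest $F\setminus K$ lies inside~$S$ or outside~$S$. The arcs of $F\cap K$ form a forest on these components. Let $H$ be a component that is a leaf of this forest, and release the only arc $i\in F\cap K$ incident to it. On~$X$, the edge vector is the tension of the potential $-\one_H$ if $H\subseteq S$ and of the potential~$\one_H$ otherwise. In both cases it is non-negative on~$K$. So the blocking row is not in~$K$, and $|B\cap K|$ decreases by one. Since $1\le|B\cap K|\le n$ until the exit, the exit occurs within~$n$ pivots.
\end{proof}

Next we look for a part of the circuit to which these lemmas apply. Let $M$ be a regular matroid on~$E$, represented by vectors over $\mathrm{GF}(2)$. In the following, spans and sums of elements refer to this representation. For $X\subseteq E$ let
\[
G(X)=\spn(X)\cap\spn(E\setminus X).
\]
The dimension of $G(X)$ is the connectivity~$\lambda(X)$. The \emph{torso} of~$X$ is the binary matroid that consists of~$X$ and of one \emph{new} element for each non-zero vector of~$G(X)$. The following consequence of Seymour's theorem is proved in Appendix~\ref{app:leaf}.

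\begin{lemma}\label{lem:leaf}
Let $M$ be a non-empty regular matroid without coloops and series pairs. In polynomial time one can find a dependent set~$X$ with $\lambda(X)\le2$ whose torso is graphic, cographic, or isomorphic to~$R_{10}$.
\end{lemma}

The next lemma is the core of the analysis.

\begin{lemma}\label{lem:structure}
Let $U$ be a regular space on~$E$, let $\one_C$ be a circuit vector of~$U$, and let $E\setminus C$ be independent in~$M(U)$. Put $V=U.C$. In polynomial time one can find a set $D\subseteq C$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\lambda_V(D)\le2$.
\item Every minor of~$V$ with ground set~$D$ is graphic or cographic.
\item $V|D$ is live.
\end{enumerate}
\end{lemma}

\begin{proof}
We first remove coloops and series pairs. A coloop is not in~$C$, and deleting it does not change~$V$. A series pair $\{e,f\}$ lies inside~$C$ or outside~$C$, because every circuit contains both of its elements or neither. For the same reason, $U/e$ and $C\setminus\{e\}$ satisfy the assumptions of the lemma. If the pair lies outside~$C$, contracting~$e$ does not change~$V$. If it lies inside~$C$, then $u_e=u_f$ for all $u\in U$, so $V$ arises from~$V/e$ by duplicating the coordinate~$f$. In this case we take the set found for~$U/e$ and add~$e$ to it if it contains~$f$. Duplicating a coordinate preserves all three properties.

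So we may assume that Lemma~\ref{lem:leaf} applies to $M=M(U)$. Let $X$ be the set that it provides and put $D=X\cap C$. Property~(a) holds because $\lambda_V(D)\le\lambda_U(X)\le2$.

\emph{Property~(b).} For $J\subseteq E\setminus X$, the space $\spn(J)\cap\spn(X)$ is a subspace of~$G(X)$. Hence $(M/J)|X$ arises from the torso by contracting the new elements in this subspace and deleting the other new elements. It follows that every minor of~$M$ with ground set~$D$ is a minor of the torso. This settles the case of a graphic or cographic torso. If the torso is~$R_{10}$, then $D$ is not its whole ground set, because $D$ contains at most one circuit. Every proper minor of~$R_{10}$ is a minor of $M(K_{3,3})$ or of its dual, and so it is graphic or cographic.

\emph{Property~(c).} If $C\subseteq X$, the vector~$\one_C$ shows that $V|D$ is live. So assume that $Q=C\setminus X$ is non-empty. As $X$ is dependent, $U|X$ contains a circuit vector~$z$. As $E\setminus C$ is independent, $z$ is non-zero at some $e\in D$, and we may assume $z_e=1$. The sets $D$ and~$Q$ partition the circuit~$C$. So both are independent, and they have the same non-zero sum $r\in G(X)$.

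We claim that the part~$Q$ of the circuit can be replaced by the single element~$r$ in the following sense.
\begin{quote}
There is a regular space~$\hat U$, on a ground set containing $X+r$, such that $\hat U|X=U|X$ and such that $\hat U$ contains a vector~$\hat g$ that is $1$ on~$D$, $\pm1$ at~$r$, and $0$ elsewhere.
\end{quote}

Distinct subsets of~$Q$ have distinct sums, so there are two cases. In the first, $Q$ is the only non-empty subset of~$Q$ whose sum lies in~$G(X)$. In the second, $Q$ is the disjoint union of two sets $Q_1$ and~$Q_2$ whose sums $r_1$ and~$r_2$ are the other two non-zero vectors of~$G(X)$. We keep one element of~$Q$ in the first case, and one element of each~$Q_i$ in the second. We contract the set~$J$ of the remaining elements of~$Q$ and delete $E\setminus(X\cup Q)$. Let $U'$ be the resulting minor of~$U$.

No non-empty subset of~$J$ has its sum in~$G(X)$, so $\spn(J)\cap\spn(X)=\{0\}$. Therefore $U'|X=U|X$, and $M(U')$ is a restriction of the torso. The kept elements play the role of~$r$ in the first case and of $r_1,r_2$ in the second. The image~$g'$ of~$\one_C$ in~$U'$ is $1$ on~$D$ and on the kept elements, and $0$ elsewhere. In the first case, $\hat U=U'$ and $\hat g=g'$ prove the claim.

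In the second case we use that the torso is regular. By~\ref{R3} it has a regular space~$\hat U$ with $\hat U\backslash r=U'$. Let $h\in\hat U$ be the circuit vector with support $\{r,r_1,r_2\}$ and $h_{r_1}=1$, and put $\hat g=g'-h$. This vector is $1$ on~$D$ and $\pm1$ at~$r$, and it vanishes outside $D\cup\{r,r_2\}$. If $\hat g_{r_2}\neq0$, then $r_2$ lies in $\spn(D+r)=\spn(D)$. Then $Q_2$ and some subset of~$D$ together have sum zero, which is impossible because they form a non-empty proper subset of the circuit~$C$. So $\hat g_{r_2}=0$, and the claim is proved.

Now consider the integral vector $\hat g+z\in\hat U$. It is supported in $X+r$ and non-negative on~$D$. Its entry at~$e$ is~$2$, and its entry at~$r$ is~$\pm1$. By~\ref{R2} it is a sum of conforming circuit vectors, possibly with repetitions. Two of the summands are non-zero at~$e$, but only one is non-zero at~$r$. Hence some summand~$u$ has $u_e=1$ and $u_r=0$. This vector lies in $\hat U|X=U|X$ and is non-negative on~$D$. Its restriction to~$C$ shows that $V|D$ is live.
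\end{proof}

For the rest of this section let $g$ be the circuit vector of Theorem~\ref{thm:cancel}, and put
\[
C=\{i\mid g_i=1\}\qquad\text{and}\qquad N=\{j\mid g_j=-1\}.
\]
The condition $g_B\ge0$ says that $B\cap N=\emptyset$.

\begin{lemma}\label{lem:exit}
If $B\cap N=\emptyset$, then an exit from~$C$ can be forced with at most~$9n$ pivots that release only rows of~$C$.
\end{lemma}

\begin{proof}
Let $U=(W\backslash(B\setminus C))/N$ and let $E$ be its ground set. Since $g$ vanishes on $B\setminus C$, we have $\one_C\in U$. This is a circuit vector, because a non-zero vector of~$U$ with smaller support would come from a non-zero vector of~$W$ with smaller support than~$g$. A vector of~$W$ that vanishes on $B\setminus C$ and on~$C$ is zero by~\eqref{eq:expand}, so $E\setminus C$ is independent in~$M(U)$. Thus Lemma~\ref{lem:structure} applies with $V=U.C=W(C,B)$. Let $D$ be the set that it provides.

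We release only rows of~$D$. Let $B'$ be any basis that occurs before the exit from~$C$. Then $B'\setminus C=B\setminus C$, and hence
\[
W(D,B')=\{v_D\mid v\in V,\ v_{(B'\cap C)\setminus D}=0\}.
\]
This is a minor of~$V$ with ground set~$D$, and it satisfies $V|D\subseteq W(D,B')\subseteq V.D$. By properties~(b) and~(c) it is graphic or cographic, and it is live. So Lemma~\ref{lem:graphic} or Lemma~\ref{lem:cographic} forces an exit from~$D$ within~$3n$ pivots. If the blocking row of this exit lies outside~$C$, we are done. Otherwise we repeat the step with the same set~$D$ and the new basis.

By~\eqref{eq:dim} and property~(a), each such basis~$B'$ satisfies
\[
\dim(V|D)\le|B'\cap D|\le\dim(V|D)+2.
\]
Every exit from~$D$ decreases $|B'\cap D|$ by one. So at most two exits from~$D$ have their blocking row in~$C$, and one of the first three is an exit from~$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
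The procedure $\Cancel(g)$ applies Lemma~\ref{lem:exit} repeatedly and stops as soon as a row of~$N$ blocks. Until then we have $B\cap N=\emptyset$. We also have $B\cap C\neq\emptyset$, since $g\ne0$ cannot vanish on a basis. Each exit from~$C$ decreases $|B\cap C|$ by one, and this number is at most~$n$ at the start. So the procedure stops after at most~$n$ exits, that is, after at most~$9n^2$ pivots. It computes only minors of~$W$, the sets of Lemma~\ref{lem:structure}, and the digraphs of Lemmas~\ref{lem:graphic} and~\ref{lem:cographic}. All of this takes time polynomial in~$m$.
\end{proof}

\section{Finding a Basic Feasible Solution}\label{sec:phase1}

It remains to remove the assumptions that $P$ is bounded and that a feasible basis is given. We use the reductions from~\cite[Section~4 and Appendix~D]{BGR}, where it is also shown that $A$ may be assumed to have rank~$n$.

Every row of~$A$ is a $\{0,\pm1\}$-combination of the rows of any basis. Hence $|a_i\T x|\le\|b\|_1$ for every vertex~$x$ of~$P$ and every row~$i$. Choose $n$ linearly independent rows and add the constraints $\pm a_i\T x\le\|b\|_1+1$ for them. The new system is totally unimodular and bounded, and all feasible bases remain feasible. Consider an optimal basis of the new system and the representation of~$c$ by its rows. If all added rows have coefficient zero, the corresponding point is optimal for the original program. Otherwise every optimal point of the new system makes an added row tight. Then no vertex of~$P$ is optimal, and the original program is unbounded.

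To find a vertex of~$P$, we minimize $\sum_iz_i$ subject to $Ax-z\le b$ and $z\ge0$. The matrix of this program arises from~$A$ by appending negated unit columns and rows, so it is totally unimodular. A vertex is obtained by solving $A_B\bar x=b_B$ for any basis~$B$ and taking $z=\max\{A\bar x-b,0\}$. The optimal value is zero if and only if $P$ is non-empty. In that case an optimal solution gives a point of~$P$, from which a feasible basis is obtained by linear algebra. After it has been made bounded, the auxiliary program has $O(m)$ variables and constraints. Theorem~\ref{thm:lp} thus yields the following result.

\begin{corollary}
Every totally unimodular linear program with $m\ge n$ constraints can be solved, or recognized as infeasible or unbounded, by a deterministic two-phase simplex algorithm with $O(m^5\log m)$ pivots.
\end{corollary}

\section{Conclusions}

We have shown that a deterministic simplex algorithm solves totally unimodular linear programs in strongly polynomial time, without perturbing the right-hand side and without control over the ratio test.

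We have not obtained a rule in which every pivot improves the objective function, as Orlin's rule does for networks. The direction that Lemma~\ref{lem:structure} finds in a leaf of the decomposition need not be improving, so a monotone rule seems to require a further idea.

It is also open whether the results for the $\delta$-distance property can be derandomized in general. Our proof of Theorem~\ref{thm:cancel} relies on Seymour's theorem, and we know of no substitute for it in that setting.

\begin{thebibliography}{99}
\small

\bibitem{BDEHN} N.~Bonifas, M.~Di~Summa, F.~Eisenbrand, N.~H\"ahnle, and M.~Niemeier. On sub-determinants and the diameter of polyhedra. \emph{Discrete Comput. Geom.} 52, 2014.

\bibitem{BGR} T.~Brunsch, A.~Gro{\ss}wendt, and H.~R\"oglin. Solving totally unimodular LPs with the shadow vertex algorithm. In \emph{Proc. STACS}, 2015. arXiv:1412.5381.

\bibitem{BR} T.~Brunsch and H.~R\"oglin. Finding short paths on polytopes by the shadow vertex algorithm. In \emph{Proc. ICALP}, 2013. arXiv:1304.7235.

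\bibitem{CW} Y.~Chen and A.~Wiebe. Non-realizability of 4091 topological prismatoids. arXiv:2611.38348, 2026.

\bibitem{DH} D.~Dadush and N.~H\"ahnle. On the shadow simplex method for curved polyhedra. \emph{Discrete Comput. Geom.} 56, 2016.

\bibitem{DF} M.~Dyer and A.~Frieze. Random walks, totally unimodular matrices, and a randomised dual simplex algorithm. \emph{Math. Program.} 64, 1994.

\bibitem{EV} F.~Eisenbrand and S.~Vempala. Geometric random edge. \emph{Math. Program.} 164, 2017.

\bibitem{GT} A.~V. Goldberg and R.~E. Tarjan. Finding minimum-cost circulations by canceling negative cycles. \emph{J. ACM} 36, 1989.

\bibitem{GH90} D.~Goldfarb and J.~Hao. A primal simplex algorithm that solves the maximum flow problem in at most $nm$ pivots and $O(n^2m)$ time. \emph{Math. Program.} 47, 1990.

\bibitem{GH92} D.~Goldfarb and J.~Hao. Polynomial-time primal simplex algorithms for the minimum cost network flow problem. \emph{Algorithmica} 8, 1992.

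\bibitem{GTV} R.~Gurjar, T.~Thierauf, and N.~K. Vishnoi. Isolating a vertex via lattices: polytopes with totally unimodular faces. \emph{SIAM J. Comput.} 50, 2021.

\bibitem{Heller} I.~Heller. On linear systems with integral valued solutions. \emph{Pacific J. Math.} 7, 1957.

\bibitem{KM} A.~V. Karzanov and S.~T. McCormick. Polynomial methods for separable convex optimization in unimodular linear spaces with applications. \emph{SIAM J. Comput.} 26, 1997.

\bibitem{Mizuno} S.~Mizuno. A strongly polynomial simplex method for totally unimodular LP. Technical Report 2014-3, Tokyo Institute of Technology, 2014.

\bibitem{Orlin} J.~B. Orlin. A polynomial time primal network simplex algorithm for minimum cost flows. \emph{Math. Program.} 78, 1997.

\bibitem{OPT} J.~B. Orlin, S.~A. Plotkin, and \'E.~Tardos. Polynomial dual network simplex algorithms. \emph{Math. Program.} 60, 1993.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Second edition, Oxford University Press, 2011.

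\bibitem{Sanita} L.~Sanit\`a. Polynomial sequences of Simplex pivots on $0/1$-polytopes. arXiv:2611.26830, 2026.

\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Seymour} P.~D. Seymour. Decomposition of regular matroids. \emph{J. Combin. Theory Ser.~B} 28, 1980.

\bibitem{Tardos} \'E.~Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. \emph{Oper. Res.} 34, 1986.

\bibitem{Tarjan} R.~E. Tarjan. Efficiency of the primal network simplex algorithm for the minimum-cost circulation problem. \emph{Math. Oper. Res.} 16, 1991.

\bibitem{Tutte} W.~T. Tutte. Lectures on matroids. \emph{J. Res. Nat. Bur. Standards Sect.~B} 69, 1965.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:leaf}}\label{app:leaf}

A \emph{$k$-separation} of a matroid is a partition of its ground set into two sets of at least~$k$ elements each that have connectivity less than~$k$. A matroid is \emph{$3$-connected} if it has no $1$-separation and no $2$-separation. We use the following results from~\cite[Sections~2, 4, 9, and~14]{Seymour}; see also~\cite[Section~9.3 and Chapter~13]{Oxley}.

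\begin{theorem}[Seymour]\label{thm:seymour}
Let $M'$ be a $3$-connected regular matroid.
\begin{enumerate}[label=(\alph*)]
\item If $M'$ is not graphic, not cographic, and not isomorphic to~$R_{10}$, then it has a $3$-separation in which both sides have at least six elements.
\item If $X$ is a side of a $3$-separation of~$M'$ in which both sides have at least four elements, then the torso of~$X$ is isomorphic to a minor of~$M'$, and its simplification is $3$-connected.
\end{enumerate}
\end{theorem}

In part~(b), the torsos of the two sides are the two parts of the corresponding $3$-sum. The separations mentioned above can be found in polynomial time by the algorithm of Cunningham and Edmonds~\cite[Chapter~20]{Schrijver}.

\begin{proof}[Proof of Lemma~\ref{lem:leaf}]
We start with three observations.

First, every set~$X$ with $|X|\ge2^{\lambda(X)}$ is dependent. Indeed, if $X$ is independent, then $\lambda(X)$ is the rank of~$X$ in the dual matroid. The dual is simple and binary, so $|X|\le2^{\lambda(X)}-1$.

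Second, for $X'\subseteq X$ the space $G(X')$ is the same whether it is computed in~$M$ or in the torso of~$X$. To see this, let $v\in\spn(X')$ be the sum of $v_1\in\spn(X\setminus X')$ and $v_2\in\spn(E\setminus X)$. Then $v_2=v-v_1$ lies in~$G(X)$. Consequently, the connectivity and the torso of~$X'$ are also the same in both matroids.

Third, if $\lambda(X)\le1$, the torso of~$X$ is isomorphic to a minor of~$M$ and hence regular. This is clear for $\lambda(X)=0$. Otherwise take a minimal subset of $E\setminus X$ that spans~$G(X)$, contract all but one of its elements, and delete the rest of $E\setminus X$.

We now shrink a set~$X$, starting with $X=E$ and maintaining $|X|\ge2^{\lambda(X)}$. As long as the torso of~$X$ has a $1$-separation or a $2$-separation, we replace~$X$ by a side that contains no new element. This maintains $\lambda(X)\le1$, so there is at most one new element. The set~$X$ becomes strictly smaller, because the new element is neither a loop nor a coloop of the torso and thus cannot form a side on its own. We arrive at a set whose torso~$M'$ is $3$-connected and regular. If $M'$ is graphic, cographic, or isomorphic to~$R_{10}$, we are done.

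Otherwise we replace~$X$ by a side of the separation in Theorem~\ref{thm:seymour}(a) that contains no new element of~$M'$. From now on we maintain that $\lambda(X)=2$ and that $X$ and its complement in~$M'$ each have at least four elements. Let $M''$ be the torso of~$X$, and let $R$ be its three new elements, which form a circuit. If $M''$ is graphic or cographic, we are done.

Assume that it is neither. Since $M'$ is simple, the simplification of~$M''$ is obtained by deleting the elements of~$X$ that are parallel to an element of~$R$. By Theorem~\ref{thm:seymour}(b), it is regular and $3$-connected. It is neither graphic nor cographic, and it is not~$R_{10}$, which has no circuit of size three. By Theorem~\ref{thm:seymour}(a) it has a $3$-separation $(Z,Z')$ with $|Z|,|Z'|\ge6$. We name the sides such that $Z'$ contains at least two elements of~$R$, and we put $X'=Z\setminus R$.

The set~$Z'$ spans~$R$, and hence it spans all elements of~$M''$ outside~$X'$. Therefore $\lambda(X')\le2$. Moreover, $|X'|\ge5$, and $X'$ is a proper subset of~$X$ because $Z'$ contains at least three elements of~$X$. As $M'$ is $3$-connected, $\lambda(X')=2$. So we can replace~$X$ by~$X'$ and continue.

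The set~$X$ shrinks in every step, so the process ends after at most~$|E|$ steps, each of which takes polynomial time. The final set is dependent by the first observation.
\end{proof}

\end{document}
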